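\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{coroC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\textup{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bfseries Closed forms and geodesics for\\[4pt] the intrinsic volume metrics}
\end{center}
\begin{center}
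Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the metric $D_j$ that Cutler and Deaton attach to the $j$-th intrinsic volume, in every dimension and for every pair of compact convex sets. The formula is that of the symmetric difference metric, with the intersection replaced by the largest $(j-1)$-convex function lying below both support functions. We also construct minimizing geodesics, which solve a degenerate Hessian equation. For example, the $D_2$-distance between two nearby coaxial discs in $\R^3$ is the area of the catenoid joining them. The main tool is a duality theorem: the Legendre transform exchanges $\sigma_k$-geodesics with $\sigma_{n-k}$-geodesics, and both preserve convexity. Finally, we use this duality to answer the maximum rank question of Guan and Phong for Donaldson's equation in all dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

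Let $\K^n$ be the space of nonempty compact convex subsets of $\R^n$, and let $\K^n_j$ consist of those of dimension at least $j$. The first and last of the intrinsic volumes $\V_1,\dots,\V_n$ each give rise to a classical distance:
\begin{equation}\label{classical}
\V_n(K)+\V_n(L)-2\V_n(K\cap L)\qquad\text{and}\qquad 2\V_1(\conv(K\cup L))-\V_1(K)-\V_1(L).
\end{equation}
These are the \emph{symmetric difference metric} and, up to a factor, the \emph{mean width metric} of Florian \cite{Flo}. If an intermediate $\V_j$ is substituted into either expression, the triangle inequality is lost \cite{Flo,BHK}.

Besau and Hoehner \cite{BH} obtained a metric $\delta_j$ by averaging symmetric differences of projections. Cutler and Deaton \cite{CD} then introduced
\[
D_j(K,L):=\inf\sum_{i=1}^N|\V_j(K_i)-\V_j(K_{i-1})|.
\]
The infimum runs over all \emph{chains} $K=K_0,\dots,K_N=L$ in $\K^n$, meaning that consecutive terms are nested in one order or the other. We call the sum the \emph{cost} of the chain. Thus $D_j$ is the largest pseudometric which agrees with $|\V_j(K)-\V_j(L)|$ on nested pairs.

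Cutler and Deaton proved that $D_j$ is a length metric on $\K^n_j$ inducing the Hausdorff topology, and that it recovers (\ref{classical}) for $j=n$ and $j=1$. They also asked when such chain metrics have closed forms, and showed that neither expression in (\ref{classical}) provides one for $1<j<n$. This leaves two basic questions:
\begin{enumerate}[(1)]
\item what is the value of $D_j(K,L)$, and
\item is it realized by a path, and by which one?
\end{enumerate}

We answer both. The idea is to look for the ``intersection'' of $K$ and $L$ in a cone larger than that of convex bodies. Write $\sigma_k(A)$ for the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$. A continuous function on $\R^n$ is \emph{$k$-convex} if its Hessian lies, in the viscosity sense, in the closed G\aa rding cone
\[
\Gamma_k:=\{A:\sigma_1(A)\ge0,\dots,\sigma_k(A)\ge0\}.
\]
We identify functions on $S^{n-1}$ with their $1$-homogeneous extensions, and $\nabla^2$ is always the Euclidean Hessian. Let $h_K$ be the support function of $K$, let $\omega$ be surface measure on $S^{n-1}$, and let $\kappa_m$ be the volume of the unit ball $B^m$.

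\begin{defn}\label{admissible}
Fix $j\in\{2,\dots,n\}$. A function $p\in C(S^{n-1})$ is admissible if it is $(j-1)$-convex on $\R^n$. For smooth $p$ we set
\begin{equation}\label{Vj}
\V_j(p):=\frac1{j\kappa_{n-j}}\int_{S^{n-1}}p\,\sigma_{j-1}(\nabla^2p)\,d\omega,
\end{equation}
and we extend $\V_j$ to all admissible functions by continuity (Lemma \ref{variation}).
\end{defn}

Support functions are admissible, and $\V_j(h_K)=\V_j(K)$. In general $\V_j(p)$ may be negative.

\begin{defn}\label{linked}
We say $K,L\in\K^n$ are linked if some admissible $p$ satisfies $p\le\min\{h_K,h_L\}$. There is then a largest such function (Proposition \ref{canonical}), denoted $P_j(K,L)$. We put
\[
I_j(K,L):=\begin{cases}\max\{\V_j(P_j(K,L)),\,0\}&\text{if $K$ and $L$ are linked},\\ 0&\text{otherwise}.\end{cases}
\]
\end{defn}

Our main result is the following.

\begin{theoremA}
Let $2\le j\le n$. Then
\[
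D_j(K,L)=\V_j(K)+\V_j(L)-2I_j(K,L)\quad\text{for all }K,L\in\K^n.
\]
\end{theoremA}

For $j=n$ admissible functions are convex, so $P_n(K,L)=h_{K\cap L}$ and we recover the symmetric difference metric. For $j=2$, finding $P_2(K,L)$ is an obstacle problem for the linear operator $\Delta_{S^{n-1}}+n-1$. Florian's metric follows the same pattern, with no constraint on $p$ and no truncation at zero.

To describe geodesics, let $T_k(A)$ be the gradient of $\sigma_k$ at $A$. For a function $w(x,t)=w_t(x)$, with dots denoting derivatives in $t$, consider the equation
\begin{equation}\label{geodesic-eq}
\sigma_k(\nabla^2w)\,\ddot w=\langle T_k(\nabla^2w)\nabla\dot w,\nabla\dot w\rangle .
\end{equation}
It is the flat model of the geodesic equations of Donaldson \cite{Don} (for $k=1$) and of Gursky and Streets \cite{GS}. We call its subsolutions \emph{$k$-subgeodesics}; see Definition \ref{subgeodesic}. They need not be convex in $x$.

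\begin{theoremB}
Let $2\le j\le n$ and $K,L\in\K^n$.
\begin{enumerate}[(i)]
\item Suppose $I_j(K,L)>0$. Among the $(j-1)$-subgeodesics $w$ on $[0,1]$ that are $1$-homogeneous in $x$ and satisfy $w_0\le h_K$, $w_1\le h_L$, there is a largest. Its slices are the support functions of a Hausdorff continuous path $K_t\in\K^n_j$ from $K$ to $L$. This path has length $D_j(K,L)$, and
\[
\min_{t\in[0,1]}h_{K_t}=P_j(K,L).
\]
\item Suppose $I_j(K,L)=0$. Then a path of length $D_j(K,L)$ is obtained by shrinking $K$ to one of its points, moving that point into $L$, and expanding it to $L$.
\end{enumerate}
In particular, the completion of $(\K^n_j,D_j)$ is a geodesic space, and is obtained by adding a single point.
\end{theoremB}

The alternative in Theorem B contains a familiar one from the theory of soap films: a catenoid competes with a pair of discs.

\begin{coroC}
Let $K_\pm=B^2\times\{\pm d\}\subset\R^3$, and let $s_0>0$ solve $s_0\tanh s_0=1$. If $d=s/\cosh s$ with $0<s<s_0$, then
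\[
D_2(K_-,K_+)=\min\Big\{2\pi,\ 2\pi\Big(\tanh s+\frac{s}{\cosh^2s}\Big)\Big\}.
\]
The second entry is the area of the stable catenoid spanning the two boundary circles. If $d\ge s_0/\cosh s_0$, then $D_2(K_-,K_+)=2\pi$.
\end{coroC}

After collecting background in Section \ref{2}, we address in Section \ref{3} the first main difficulty, which is to show that solutions of (\ref{geodesic-eq}) stay convex in $x$. We write $f^*$ for the Legendre transform, always taken in the space variable only.

\begin{theoremD}
Let $1\le k\le n-1$, and let $f_0,f_1$ be convex functions on $\R^n$ with $f_i-\frac12|x|^2$ bounded. There is a largest $k$-subgeodesic $u$ on $[0,1]$ with $u_0\le f_0$ and $u_1\le f_1$. It is continuous, attains these boundary values, and is convex in $x$. Moreover, $u^*$ is the largest $(n-k)$-subgeodesic with boundary values at most $f_0^*$ and $f_1^*$.
\end{theoremD}

In Section \ref{4} we prove the upper bound in Theorem A, and the lower bound for chains that stay linked to $K$. The second main difficulty is that $P_j(K,L)$, like the catenoid, can cease to exist as $L$ moves. In Section \ref{5} we show by curve shortening that this never happens while $D_j(K,L)<\V_j(K)+\V_j(L)$, and we deduce Theorems A and B and Corollary C.

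Section \ref{6} gives an application outside convex geometry. Guan and Phong \cite{GP1} proved the next statement for $n\le2$, obtained positivity without the uniform bound for $n=3$, and asked whether the restriction on the dimension can be removed.

\begin{theoremE}
Let $n\ge2$ and $\epsilon,\lambda>0$. Suppose $\varphi\in C^2((\R/\mathbb Z)^n\times[0,1])$ solves Donaldson's equation
\[
\ddot\varphi\,(n+\Delta\varphi)-|\nabla\dot\varphi|^2=\epsilon,\qquad n+\Delta\varphi>0.
\]
If $\nabla^2\varphi+I\ge\lambda I$ for $t=0$ and $t=1$, then $\nabla^2\varphi+I\ge\lambda I$ for all $t\in[0,1]$.
\end{theoremE}

Several of our ideas come from earlier work. Theorem A is modeled on Darvas's formula for the $L^1$ distance between K\"ahler potentials \cite{Dar}, whose complex Hessian version is used in \cite{LN}. Lemma \ref{diamond} is an analog of the diamond inequality of \cite{DDL}. The passage from subgeodesics to envelopes is Kiselman's minimum principle \cite{Kis}, as developed in \cite{DR,RWN,ACLR}. The functional (\ref{Vj}) was studied on G\aa rding cones in \cite{GMTZ}.

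Theorem D is in the spirit of the convex envelope method \cite{ALL} and of duality in complex interpolation \cite{BCKR}, and uses the transformation rules recorded in \cite{GP2}. When $K$ lies in the interior of $L$, equation (\ref{geodesic-eq}) formally describes the level sets of a solution of a homogeneous Hessian equation; convexity for that equation is studied in \cite{Hom}, which we do not use. We do not address the questions in \cite{CD} on the valuations $\vol(G+\cdot)$ or on singularity types.

\section{Relevant background on $D_j$ and $k$-convexity}\label{2}

Throughout, $2\le j\le n$ and $k:=j-1$. We write $\|\cdot\|$ for the supremum norm on $S^{n-1}$.

\subsection{The metrics $D_j$}

We use three facts from \cite{CD} (Section 3 and Corollaries B and G). First, $D_j$ is a Hausdorff continuous pseudometric on $\K^n$, with
\begin{equation}\label{basic}
|\V_j(K)-\V_j(L)|\le D_j(K,L)\le2\V_j(\conv(K\cup L))-\V_j(K)-\V_j(L).
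\end{equation}
Second, on $\K^n_j$ it is a metric inducing the Hausdorff topology. Third,
\begin{equation}\label{projection}
D_j(K,L)\ge\delta_j(K,L):=\int\vol_j(\pi_EK\,\triangle\,\pi_EL)\,d\nu(E).
\end{equation}
Here $\pi_E$ is orthogonal projection, and $\nu$ is the invariant measure on $j$-dimensional subspaces for which Kubota's formula reads $\V_j(K)=\int\vol_j(\pi_EK)\,d\nu$.

Since $\V_j$ vanishes on segments, a chain of the form $K,\{x\},[x,y],\{y\},L$ also gives
\begin{equation}\label{collapse}
D_j(K,L)\le\V_j(K)+\V_j(L).
\end{equation}
Staying away from equality here forces compactness.

\begin{lemma}\label{compact}
Let $K\in\K^n$ and $\delta,\Lambda>0$. The set of $M\in\K^n$ satisfying
\[
\V_j(M)\le\Lambda\quad\text{and}\quad D_j(K,M)\le\V_j(K)+\V_j(M)-2\delta
\]
is a Hausdorff compact subset of $\K^n_j$.
\end{lemma}

\begin{proof}
The set is closed. For $M$ in it, put $a(E):=\vol_j(\pi_EK\cap\pi_EM)$. By (\ref{projection}) we have $\int a\,d\nu\ge\delta$, and so $\V_j(M)\ge\delta$.

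Say $K\subseteq RB^n$ with $R>0$, so that $a\le\kappa_jR^j$. Choose $\eta>0$ such that $\nu\{E:|\pi_Ey|<\eta|y|\}\le\delta/(2\kappa_jR^j)$ for all $y\neq0$. Suppose $y\in M$ and $\eta|y|>R$. If $|\pi_Ey|\ge\eta|y|$, some section of $\pi_EK\cap\pi_EM$ orthogonal to $\pi_Ey$ has $(j-1)$-volume at least $a(E)/2R$. The cone over this section with apex $\pi_Ey$ lies in $\pi_EM$. Integrating over such $E$ gives
\[
\Lambda\ge\frac{\eta|y|-R}{2jR}\cdot\frac\delta2 .
\]
Hence $|y|$ is bounded, and Blaschke's selection theorem applies.
\end{proof}

\subsection{Subsolutions}

The set $\Gamma_k$ is a closed convex cone containing the positive semidefinite matrices. Its interior is the component of $\{\sigma_k>0\}$ containing $I$. The matrix $T_k(A)$ is positive semidefinite on $\Gamma_k$, and positive definite on the interior; see \cite{CNS}.

Let $\F$ be any closed convex cone of symmetric matrices containing the positive semidefinite ones. A continuous function $w$ on an open set is an \emph{$\F$-subsolution} if every smooth function touching $w$ locally from above has its Hessian in $\F$ at the contact point. This property is local, and is preserved by finite maxima and locally uniform limits \cite{HL}.

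It is equivalent to require that all mollifications of $w$ have their Hessians in $\F$. Indeed, the sup-convolutions of a subsolution are semiconvex subsolutions. Their distributional Hessians have absolutely continuous part in $\F$ and positive semidefinite singular part, so their mollifications have Hessians in $\F$, and one passes to the limit. The converse follows from stability under limits. Consequently, nonnegative combinations and averages of subsolutions are subsolutions.

A $k$-convex function is a $\Gamma_k$-subsolution. For $1$-homogeneous $p$ it suffices to check this away from the origin. For then $p$ is subharmonic there, which gives $\int p\,d\omega\ge0$. If $p$ is touched from above at $0$, it lies below a linear function, and therefore equals it.

We call $p$ \emph{strictly admissible} if it is smooth on $S^{n-1}$ and $\nabla^2p\in\operatorname{int}\Gamma_k$ there. The function $|x|$ is an example, because $k\le n-1$. To regularize on the sphere we use
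\[
R_\eta p(x):=\int_{\textup{SO}(n)}p(gx)\chi_\eta(g)\,dg,
\]
where $\chi_\eta\ge0$ is a smooth approximate identity. The operator $R_\eta$ preserves order, admissibility and convexity. The function $R_\eta p$ is smooth on $S^{n-1}$ and tends to $p$ uniformly as $\eta\to0$.

\subsection{Intrinsic volumes of admissible functions}

\begin{lemma}\label{variation}
The functional (\ref{Vj}) extends uniquely to a continuous functional on the admissible functions. It is monotone, and $\V_j(h_K)=\V_j(K)$. Moreover, for each admissible $p$ there is a finite measure $\mu_p\ge0$ on $S^{n-1}$ such that
\begin{enumerate}[(i)]
\item $d\mu_p=\kappa_{n-j}^{-1}\sigma_k(\nabla^2p)\,d\omega$ on any open set where $p$ is locally $C^{1,1}$, and
\item for every admissible $q$,
\begin{equation}\label{semiconcave}
\V_j(q)-\V_j(p)\le\int(q-p)\,d\mu_p+C\|q-p\|^2,
\end{equation}
where $C$ depends only on $n$ and a bound for $\|p\|$ and $\|q\|$.
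\end{enumerate}
\end{lemma}

\begin{proof}
First let $p,q$ be smooth and admissible, and define $\mu_p$ by (i). The matrix $\nabla^2p(x)$ annihilates $x$, and on $x^\perp$ it is the Codazzi tensor $\nabla_S^2p+pI$, where $\nabla_S$ is the spherical derivative. Hence the restriction of $T_i(\nabla^2p)$ to $x^\perp$ is divergence free on the sphere, with trace $(n-i)\sigma_{i-1}(\nabla^2p)$; see \cite{GMTZ}. Integration by parts gives
\[
i\int\sigma_i(\nabla^2p)\,d\omega=(n-i)\int p\,\sigma_{i-1}(\nabla^2p)\,d\omega .
\]
By induction, $0\le\int\sigma_i(\nabla^2p)\,d\omega\le C\|p\|^i$ for $i\le k$. With $w=q-p$ and $p_s=p+sw$, integration by parts also gives
\begin{align*}
\frac d{ds}\V_j(p_s)&=\int w\,d\mu_{p_s},\\
\kappa_{n-j}\frac{d^2}{ds^2}\V_j(p_s)&=\int\Big((n-k)\sigma_{k-1}(\nabla^2p_s)\,w^2-\langle T_k(\nabla^2p_s)\nabla_Sw,\nabla_Sw\rangle\Big)d\omega\le C\|w\|^2 .
\end{align*}
The first line shows that $\V_j$ is monotone, and Lipschitz on bounded sets. The second gives (\ref{semiconcave}).

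The extension now follows using $R_\eta$. It agrees with $\V_j$ on support functions because (\ref{Vj}) is the classical formula for smooth bodies \cite[Chapter 5]{Sch}. For general $p$, take $\mu_p$ to be a weak limit point of $\mu_{R_\eta p}$. Then (ii) passes to the limit. Where $p$ is $C^{1,1}$, we have $\nabla^2R_\eta p\to\nabla^2p$ in $L^k_{\rm loc}$, which gives (i).
\end{proof}

\section{Subgeodesics and their basic properties}\label{3}

\subsection{Definition and the minimum principle}

We write a symmetric matrix on $\R^n\times\R$ in block form as $(A,b,c)$, so that the space-time Hessian is $\Hess w=(\nabla^2w,\nabla\dot w,\ddot w)$. Set
\[
\F_k:=\{(A,0,0)+N: A\in\Gamma_k,\ N\ge0\}.
\]
This is a convex cone. It is closed, since $\tr A\ge0$ keeps $N$ bounded along a convergent sequence. For $c>0$, taking Schur complements gives
\begin{equation}\label{schur}
(A,b,c)\in\F_k\iff A-c^{-1}b\otimes b\in\Gamma_k .
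\end{equation}
If $A$ is positive definite, then
\begin{equation}\label{Gk}
(A,b,c)\in\F_k\iff G_k(A,b,c):=c-\frac{\langle T_k(A)b,b\rangle}{\sigma_k(A)}\ge0 .
\end{equation}
For $c>0$ this follows from (\ref{schur}), because $\sigma_k(A-s\,b\otimes b)=\sigma_k(A)-s\langle T_k(A)b,b\rangle$ is affine in $s$. For $c\le0$, both conditions say that $c=0$ and $b=0$.

\begin{defn}\label{subgeodesic}
A $k$-subgeodesic on $[a,b]$ is a function $w:\R^n\times[a,b]\to\R$ that is convex in $t$ and is a continuous $\F_k$-subsolution on $\R^n\times(a,b)$.
\end{defn}

This class is preserved by rotations and dilations of $x$, by affine changes of $t$, and by adding affine functions of $t$. Every $k$-convex function of $x$ alone belongs to it.

\begin{lemma}[Minimum principle]\label{minimum}
If $w$ is a $k$-subgeodesic on a neighborhood of $[a,b]$, then $\min_{t\in[a,b]}w_t$ is $k$-convex.
\end{lemma}

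\begin{proof}
By approximation, assume that $w$ is smooth and $a<b$. For each $x$, the function $w+\eta/((t-a)(b-t))$ has a unique, nondegenerate minimum over $t\in(a,b)$. The minimum value is smooth in $x$, and its Hessian is the Schur complement in (\ref{schur}). It is therefore $k$-convex. Let $\eta\downarrow0$ and apply Dini's theorem.
\end{proof}

\subsection{Legendre duality and convexity}

\begin{lemma}\label{dual}
Let $\psi(y,t)$ be smooth with $\nabla^2\psi>0$, and let $\phi(x,t)$ be its local Legendre transform. At corresponding points,
\[
G_k(\Hess\phi)=-G_{n-k}(\Hess\psi).
\]
\end{lemma}

\begin{proof}
Write $\Hess\psi=(B,\beta,\gamma)$ and $A=B^{-1}$. Differentiating $x=\nabla\psi(y,t)$, $\nabla\phi=y$ and $\dot\phi=-\dot\psi$ gives
\[
\Hess\phi=(A,\,-A\beta,\,\langle A\beta,\beta\rangle-\gamma).
\]
Take $A$ diagonal with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$, and let $\lambda|i$ omit the $i$-th entry. Since $\sigma_k(\lambda)=\sigma_k(\lambda|i)+\lambda_i\sigma_{k-1}(\lambda|i)$,
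\[
G_k(\Hess\phi)=-\gamma+\sum_i\beta_i^2\,\frac{\lambda_i\,\sigma_k(\lambda|i)}{\sigma_k(\lambda)}
=-\gamma+\sum_i\beta_i^2\,\frac{\sigma_{n-k-1}(\lambda^{-1}|i)}{\sigma_{n-k}(\lambda^{-1})}.
\]
The last expression is $-G_{n-k}(B,\beta,\gamma)$.
\end{proof}

Supersolutions of (\ref{geodesic-eq}) cannot be mollified directly. Lemma \ref{dual} turns them into subsolutions of the dual equation, which can be.

Let $\mathcal Q$ be the class of functions on $\R^n\times[0,1]$ that are convex in $x$, are Lipschitz in $t$ uniformly in $x$, and differ from $\frac12|x|^2$ by a bounded function. The Legendre transform is an involution of $\mathcal Q$.

\begin{lemma}[Comparison]\label{comparison}
Let $v\in\mathcal Q$ be an $(n-k)$-subgeodesic. Let $w$ be a $k$-subgeodesic on $[a,b]\subseteq[0,1]$ with $w-\frac12|x|^2$ bounded above. Then $m(t):=\sup_x(w_t-v_t^*)$ is convex on $[a,b]$.
\end{lemma}

\begin{proof}
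Fix $[a',b']\subset(a,b)$. With $\rho_\eta$ a radial space-time mollifier at scale $\eta$, define on $\R^n\times[a',b']$
\[
v^\eta:=(1-\eta)\,v*\rho_\eta+\eta\big(\tfrac14|y|^2+t^2\big),\qquad z^\eta:=(v^\eta)^* .
\]
The function $v-\frac12|y|^2$ is bounded and semiconvex in $y$, and Lipschitz in $t$, so it is globally Lipschitz. Hence $v^\eta=v-\frac\eta4|y|^2+O(\eta)$ uniformly. It follows that $z^\eta\ge v^*-O(\eta)$, that $z^\eta\to v^*$ pointwise, and that $z^\eta-\frac12|x|^2\to+\infty$ as $|x|\to\infty$.

We have $\nabla^2v^\eta\ge\frac\eta2I$, and the term $\eta t^2$ makes $G_{n-k}(\Hess v^\eta)>0$. So $z^\eta$ is smooth, and by Lemma \ref{dual} its Hessian is nowhere in $\F_k$. The maximum of $w-z^\eta$ is thus attained, but not at an interior time. Letting $\eta\to0$ gives $m\le\max\{m(a'),m(b')\}$ on $[a',b']$. As we may add any affine function of $t$ to $w$, it follows that $m$ is convex on $(a,b)$.

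Finally, $w$ is convex and $v^*$ is Lipschitz in $t$. Hence
\[
m((1-\theta)a+\theta b)\le(1-\theta)m(a)+\theta m(b)+C\theta(1-\theta).
\]
So $m$ is upper semicontinuous at the endpoints, and convex on $[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We first take an envelope over a smaller family. Let $\mathcal S$ consist of the $k$-subgeodesics $w$ on $[0,1]$ that are \emph{convex in $x$} and have $w_0\le f_0$, $w_1\le f_1$. Put $u:=\sup\mathcal S$ and $C:=\sup|f_0-f_1|$. Then
\[
\max\{f_0-Ct,\ f_1-C(1-t)\}\le u_t\le(1-t)f_0+tf_1,
\]
because the left side belongs to $\mathcal S$. As $u$ is convex in $t$ and in $x$, it lies in $\mathcal Q$ and attains the boundary values. The family $\mathcal S$ is closed under finite maxima, so Dini's theorem gives $u\in\mathcal S$.

We claim that $v:=u^*$ is an $(n-k)$-subgeodesic. Suppose not. Then some smooth $\psi$ touches $v$ from above at an interior point $z_0=(y_0,t_0)$, with $\Hess\psi(z_0)\notin\F_{n-k}$. Convexity of $v$ in $y$ gives $\nabla^2\psi(z_0)\ge0$. Add a small multiple of $|z-z_0|^2$ to $\psi$, and then subtract a small constant. On a small closed cylinder $Z=\overline U\times[a,b]$ about $z_0$, with $U$ a ball, we obtain
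\[
\nabla^2\psi>0,\qquad G_{n-k}(\Hess\psi)<0,\qquad\psi>v\text{ on }\partial Z,\qquad\psi(z_0)<v(z_0).
\]
For $t\in[a,b]$ define
\[
\phi(x,t):=\max_{y\in\overline U}\big(\langle x,y\rangle-\psi(y,t)\big),
\]
which is convex in $x$ on all of $\R^n$. If $\phi(x,t)\ge u(x,t)$, a maximizer $y$ satisfies $\psi(y,t)\le\langle x,y\rangle-u(x,t)\le v(y,t)$, so $(y,t)$ is interior to $Z$. Near such a point, $\phi$ is the smooth local Legendre transform of $\psi$, and $\Hess\phi\in\F_k$ by Lemma \ref{dual}. The same reasoning shows that $\phi<u$ for $t\in\{a,b\}$.

Therefore $\max\{u,\phi\}$, extended by $u$ for $t\notin[a,b]$, belongs to $\mathcal S$. But for $x_0\in\partial v_{t_0}(y_0)$,
\[
\phi(x_0,t_0)\ge\langle x_0,y_0\rangle-\psi(z_0)>\langle x_0,y_0\rangle-v(z_0)=u(x_0,t_0).
\]
This contradiction proves the claim.

Lemma \ref{comparison} now shows that \emph{every} $k$-subgeodesic with $w_0\le f_0$, $w_1\le f_1$ lies below $v^*=u$. The same lemma, with $k$ and $n-k$ exchanged, shows that every $(n-k)$-subgeodesic with boundary values at most $f_0^*,f_1^*$ lies below $u^*$.
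\end{proof}

\subsection{The canonical path}

Given $K,L\in\K^n$, let $u^{K,L}\in\mathcal Q$ be the function produced by Theorem D from
\[
f_0=\max\{h_K,\tfrac12|x|^2-1\},\qquad f_1=\max\{h_L,\tfrac12|x|^2-1\}.
\]
The function $t\mapsto u^{K,L}_t(0)$ is convex and vanishes at both endpoints. It is thus either identically zero or negative on all of $(0,1)$.

\begin{prop}\label{canonical}
The sets $K,L$ are linked if and only if $u^{K,L}_t(0)\equiv0$. In that case put $K_t:=\partial u^{K,L}_t(0)$ and $h_t:=h_{K_t}$. Then
\begin{enumerate}[(i)]
\item $h$ is the largest $1$-homogeneous $k$-subgeodesic with $h_0\le h_K$ and $h_1\le h_L$,
\item $K_0=K$, $K_1=L$, $K_t\subseteq(1-t)K+tL$, and $K_t$ is Hausdorff continuous on $(0,1)$, and
\item $\inf_th_t$ is the largest admissible minorant $P_j(K,L)$ of $\min\{h_K,h_L\}$. It is $R$-Lipschitz if $K\cup L\subseteq RB^n$.
\end{enumerate}
\end{prop}

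\begin{proof}
Write $u=u^{K,L}$. By Theorem D, every $1$-homogeneous $k$-subgeodesic $w$ with $w_0\le h_K$, $w_1\le h_L$ satisfies $w\le u$. This applies to any admissible minorant, so $u_t(0)\equiv0$ if $K,L$ are linked.

Conversely, assume $u_t(0)\equiv0$. Then $u_t(\lambda x)/\lambda$ decreases to $h_t(x)$ as $\lambda\downarrow0$. The limit is finite and separately convex, hence continuous on $\R^n\times(0,1)$. By Dini's theorem it is a $k$-subgeodesic. Rescaling $w\le u$ gives $w\le h$. This proves (i), and (ii) follows from convexity in $t$.

By (ii), the $h_t$ are $R$-Lipschitz, and $\inf_{[0,1]}h_t=\inf_{(0,1)}h_t$. This infimum is therefore the locally uniform limit of $\min_{[\eta,1-\eta]}h_t$, and is admissible by Lemma \ref{minimum}. So $K,L$ are linked. By (i), the infimum lies above every admissible minorant.
\end{proof}

We call $K_t$ the \emph{canonical path} from $K$ to $L$. Continuity at its endpoints needs a separate argument. Say that $K,L$ are \emph{strictly linked} if some admissible $p$ satisfies $p<\min\{h_K,h_L\}$ on $S^{n-1}$. This is an open condition on the pair.

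\begin{lemma}\label{continuity}
If $K,L$ are strictly linked, their canonical path is Hausdorff continuous on $[0,1]$.
\end{lemma}

\begin{proof}
Replacing $p$ by $R_\eta p+\eta|x|$, we may take $p$ strictly admissible. There are then strictly admissible $g$, arbitrarily close to $h_K$, with $p<g<h_K$: take $g=(1-\delta)R_\eta h_K+\delta p$ with $\delta$ small and then $\eta$ small. For $\alpha>0$ let
\[
a(t):=-\alpha\log\big(t+(1-t)e^{-1/\alpha}\big),\qquad w_t:=p+a(t)(g-p).
\]
Then $a$ decreases from $1$ to $0$, and $\dot a^2=\alpha\ddot a>0$. Away from $x=0$, the Schur complement of $\Hess w$ is
\[
(1-a)\nabla^2p+a\nabla^2g-\alpha\,\frac{\nabla(g-p)\otimes\nabla(g-p)}{g-p},
\]
which lies in $\Gamma_k$ for small $\alpha$. No smooth function touches $w$ from above at $x=0$, since $\int w_t\,d\omega>0$. Thus $w$ is a $k$-subgeodesic, and
\[
w_t\le h_{K_t}\le(1-t)h_K+th_L .
\]
Letting $t\to0$ and then $g\to h_K$ gives $K_t\to K$. The other endpoint is symmetric.
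\end{proof}

\section{Upper and lower bounds for $D_j$}\label{4}

For linked $K,L$ we abbreviate
\[
d_j(K,L):=\V_j(K)+\V_j(L)-2\V_j(P_j(K,L)).
\]

\subsection{The length of the canonical path}

\begin{prop}\label{upper}
Let $K,L$ be linked, with canonical path $K_t$. For every partition $0=t_0<\dots<t_N=1$,
\[
\sum_{i=1}^ND_j(K_{t_{i-1}},K_{t_i})\le d_j(K,L).
\]
In particular, $D_j(K,L)\le d_j(K,L)$.
\end{prop}

\begin{proof}
We first show that for any partition $\{s_i\}$ of $[a,b]\subset(0,1)$,
\begin{equation}\label{inner}
\sum_iD_j(K_{s_{i-1}},K_{s_i})\le\V_j(h_a)+\V_j(h_b)-2\V_j\big(\min\nolimits_{[a,b]}h_t\big).
\end{equation}
Applying $R_\eta$ and mollifying in $t$ preserves the property of being a subgeodesic made of support functions. Both sides of (\ref{inner}) are continuous under uniform convergence. We may therefore assume that $h$ is smooth near $S^{n-1}\times[a,b]$.

Apply (\ref{semiconcave}) twice with $q=\max\{h_s,h_{s+\tau}\}$, and insert the result into (\ref{basic}). This gives
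\begin{align*}
D_j(K_s,K_{s+\tau})&\le\int(h_{s+\tau}-h_s)_+\,d\mu_{h_s}+\int(h_s-h_{s+\tau})_+\,d\mu_{h_{s+\tau}}+O(\tau^2)\\
&=\tau\int|\dot h_s|\,d\mu_{h_s}+O(\tau^2).
\end{align*}
After refining the partition, we see that the left side of (\ref{inner}) is at most
\begin{equation}\label{finsler}
\int_a^b\!\!\int|\dot h_s|\,d\mu_{h_s}\,ds=\V_j(h_b)-\V_j(h_a)+2\int_a^b\!\!\int(-\dot h_s)_+\,d\mu_{h_s}\,ds .
\end{equation}

Now let $p_s:=\min_{[a,s]}h_t$. It is admissible by Lemma \ref{minimum}, and it is nonincreasing and Lipschitz in $s$. On the open set $U_s=\{\dot h_s<0\}$, convexity in $t$ gives $p_s=h_s$, and hence $\mu_{p_s}=\mu_{h_s}$ there. We have $p_{s+\tau}-p_s\le h_{s+\tau}-h_s$ on $U_s$, and $p_{s+\tau}-p_s\le0$ elsewhere. So (\ref{semiconcave}) yields
\[
\V_j(p_{s+\tau})-\V_j(p_s)\le-\tau\int(-\dot h_s)_+\,d\mu_{h_s}+O(\tau^2).
\]
Summing over fine partitions, the last double integral in (\ref{finsler}) is at most $\V_j(h_a)-\V_j(p_b)$. This proves (\ref{inner}).

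To finish, insert points $a$ near $0$ and $b$ near $1$ into the given partition, and use $\min_{[a,b]}h_t\ge P_j(K,L)$. Since $K_a\subseteq(1-a)K+aL$, inequality (\ref{basic}) gives
\[
D_j(K,K_a)+\V_j(K_a)\le\V_j(K)+o(1)\quad\text{as }a\to0.
\]
The same holds at $b$ with $L$ in place of $K$, and the result follows.
\end{proof}

\subsection{The cost of a linked chain}

\begin{lemma}\label{diamond}
Let $K$ and $M\subseteq M'$ have smooth support functions, and let $K,M$ be strictly linked. Then
\[
0\le\V_j(P_j(K,M'))-\V_j(P_j(K,M))\le\V_j(M')-\V_j(M).
\]
Consequently $|d_j(K,M')-d_j(K,M)|\le\V_j(M')-\V_j(M)$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity. For the second, put
\[
M_s=(1-s)M+sM',\qquad g_s=h_{M_s},\qquad f_s=\min\{h_K,g_s\},\qquad P^s=P_j(K,M_s).
\]
Fix an admissible $p_0\le f_0-\eta$ with $\eta>0$. If $p$ is admissible and $p\le f_s+\delta$, then $(\eta p+\delta p_0)/(\eta+\delta)\le f_s$. Therefore
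\begin{equation}\label{stability}
p\le P^s+\frac\delta\eta(P^s-p_0)\le P^s+C\delta .
\end{equation}
Taking $p=P^{s+\tau}$ shows that $\|P^{s+\tau}-P^s\|\le C\tau$.

Next we check regularity. As $f_s$ is a minimum of two smooth functions,
\[
\tfrac12\big(f_s(e^Xx)+f_s(e^{-X}x)\big)\le f_s(x)+C|X|^2
\]
for all antisymmetric matrices $X$ and all $x\in S^{n-1}$. By (\ref{stability}), $P^s$ satisfies the same inequality with a larger constant. Hence $P^s$ is semiconcave on the sphere. Its Laplacian is bounded below, so $P^s\in C^{1,1}(S^{n-1})$.

We claim that $\mu_{P^s}$ is carried by $\{P^s=f_s\}$. Otherwise there is a point $x_0$ with $P^s(x_0)<f_s(x_0)$, at which $P^s$ has a second order expansion with $\nabla^2P^s(x_0)\in\operatorname{int}\Gamma_k$. Subtract a small multiple of $|x-x_0|^2$ from this expansion on the sphere. We obtain a smooth function $\varphi$ near $x_0$, with $\nabla^2\varphi\in\operatorname{int}\Gamma_k$, which touches $P^s$ strictly from below at $x_0$. For small $\delta>0$, replacing $P^s$ by $\max\{P^s,\varphi+\delta\}$ near $x_0$ produces a larger admissible minorant of $f_s$. This is impossible.

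Where $P^s=h_K$ we have $P^{s+\tau}-P^s\le0$. Where $P^s=g_s$ we have $P^{s+\tau}-P^s\le\tau(g_1-g_0)$, and $\nabla^2P^s=\nabla^2g_s$ almost everywhere on that set. Thus Lemma \ref{variation} gives
\[
\V_j(P^{s+\tau})-\V_j(P^s)\le\tau\int(g_1-g_0)\,d\mu_{g_s}+O(\tau^2)=\V_j(M_{s+\tau})-\V_j(M_s)+O(\tau^2).
\]
Sum over a partition of $[0,1]$ and let its mesh tend to zero.
\end{proof}

\begin{prop}\label{lower}
Let $K=M_0,\dots,M_N=L$ be a chain all of whose terms are linked to $K$. Then its cost is at least $d_j(K,L)$.
\end{prop}

\begin{proof}
Let $M_i^\eta$ have support function $R_\eta h_{M_i}+\eta|x|$. These bodies form a chain, and each is strictly linked to $M_0^\eta$. Since $d_j(M_0^\eta,M_0^\eta)=0$, Lemma \ref{diamond} shows that this chain costs at least $d_j(M_0^\eta,M_N^\eta)$.

By Proposition \ref{canonical}(iii), the functions $P_j(M_0^\eta,M_N^\eta)$ are uniformly Lipschitz. Along a sequence $\eta\to0$ they converge uniformly on $S^{n-1}$ to an admissible $p\le\min\{h_K,h_L\}$. The original chain thus costs at least $\V_j(K)+\V_j(L)-2\V_j(p)\ge d_j(K,L)$.
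\end{proof}

\section{The closed form and geodesicity}\label{5}

It remains to show that an efficient chain cannot pass through sets that are not linked to $K$. We prove this for short chains, and then globalize.

\subsection{Nearby bodies}

\begin{lemma}\label{local}
Let $\mathcal C\subset\K^n_j$ be compact. There is $r>0$ with the following property. If $M\in\mathcal C$, $M'\in\K^n$ and $D_j(M,M')<r$, then $M,M'$ are strictly linked, and their canonical path is continuous and has length $D_j(M,M')$.
\end{lemma}

\begin{proof}
Each $M\in\K^n_j$ is strictly linked to itself. Indeed, $h_M(x)\ge\langle z,x\rangle+\rho|\pi_Ex|$ for some $z$, some $\rho>0$ and some $j$-dimensional subspace $E$. At a unit vector $x\notin E^\perp$, the Hessian of $|\pi_Ex|$ dominates an orthogonal projection of rank $k$, and such a projection is interior to $\Gamma_k$. At points of $E^\perp$, no smooth function touches $|\pi_Ex|$ from above. Hence
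\[
\langle z,x\rangle+\rho|\pi_Ex|-\eta|x|
\]
is admissible for small $\eta>0$, and it lies strictly below $h_M$ on the sphere.

Suppose $M_m\in\mathcal C$ and $D_j(M_m,M_m')\to0$. Along a subsequence, $M_m\to M\in\mathcal C$. Then $\V_j(M_m')\to\V_j(M)>0$ and $D_j(M,M_m')\to0$, so $M_m'\to M$ in the Hausdorff distance. By openness, $M_m,M_m'$ are eventually strictly linked. This gives an $r$ for which the first assertion holds.

Every term of a chain from $M$ of cost less than $r$ is then linked to $M$. By Proposition \ref{lower}, $D_j(M,M')\ge d_j(M,M')$. Lemma \ref{continuity} and Proposition \ref{upper} give the remaining assertions.
\end{proof}

\subsection{A curve shortening argument}

The hypothesis below plays the role of Douglas's condition in the Plateau problem. The proof adapts Birkhoff's midpoint process, with $u^{K,L}$ serving as a barrier.

\begin{prop}\label{douglas}
If $D_j(K,L)<\V_j(K)+\V_j(L)$, then $K,L$ are linked, and their canonical path is Hausdorff continuous on $[0,1]$.
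\end{prop}

\begin{proof}
Put $\ell:=D_j(K,L)$. If $\ell=0$, then $K=L\in\K^n_j$ and the canonical path is constant. So assume $\ell>0$, and fix $\ell'$ with $\ell<\ell'<\V_j(K)+\V_j(L)$. Let
\[
\mathcal C:=\{M\in\K^n:D_j(K,M)+D_j(M,L)\le\ell'\}.
\]
By (\ref{basic}), every $M\in\mathcal C$ satisfies $\V_j(M)\le\V_j(K)+\ell'$ and
\begin{equation}\label{inherit}
D_j(K,M)\le\V_j(K)+\V_j(M)-\big(\V_j(K)+\V_j(L)-\ell'\big).
\end{equation}
By Lemma \ref{compact}, $\mathcal C$ is a compact subset of $\K^n_j$. Take $r$ from Lemma \ref{local}, and fix $N\ge2$ with $2\ell/N<r$.

\emph{Configurations.} Let $\mathcal X$ be the set of sequences $(M_i,t_i)_{i=0}^N$ in $\mathcal C\times[0,1]$ such that
\[
(M_0,t_0)=(K,0),\qquad(M_N,t_N)=(L,1),\qquad D_j(M_{i-1},M_i)=\ell/N .
\]
The $t_i$ need not be ordered. The set $\mathcal X$ is compact. To see that it is nonempty, take chains from $K$ to $L$ whose costs tend to $\ell$. Using Minkowski combinations of consecutive terms, cut each chain into $N$ pieces of equal cost. A subsequential limit of the cut points satisfies $D_j(M_{i-1},M_i)\le\ell/N$, and the triangle inequality forces equality.

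\emph{The barrier.} With $u=u^{K,L}$, define the continuous function
\[
m(M,t):=\sup_x\big(h_M(x)-u_t(x)\big)=\max_{y\in M}u_t^*(y).
\]
Then $m(K,0)\le0$ and $m(L,1)\le0$. If $M(\theta)$ is the canonical path of a linked pair $M,M'$, and $t,t'\in[0,1]$, we have
\begin{equation}\label{convex-m}
m\big(M(\theta),(1-\theta)t+\theta t'\big)\le(1-\theta)\,m(M,t)+\theta\,m(M',t').
\end{equation}
For $t\ne t'$ this is Lemma \ref{comparison} with $v=u^*$, after an affine change of time. For $t=t'$ it follows from $M(\theta)\subseteq(1-\theta)M+\theta M'$.

\emph{Moves.} Take a configuration and an index $0<i<N$. The triangle inequality gives $D_j(M_{i-1},M_{i+1})=2\ell/N$. By Lemma \ref{local}, the canonical path $M(\theta)$ from $M_{i-1}$ to $M_{i+1}$ is continuous and has this length. So for some $\theta\in(0,1)$, the body $M(\theta)$ is at distance $\ell/N$ from both ends. The \emph{move at $i$} replaces $(M_i,t_i)$ by
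\[
\big(M(\theta),\ (1-\theta)t_{i-1}+\theta t_{i+1}\big).
\]
The result lies in $\mathcal X$. Writing $m_i=m(M_i,t_i)$, inequality (\ref{convex-m}) shows that the new $m_i$ is at most $(1-\theta)m_{i-1}+\theta m_{i+1}$.

\emph{Conclusion.} Choose a configuration minimizing $\overline m:=\max_im_i$. Suppose $\overline m>0$. Then $m_0,m_N<\overline m$, and the successive moves at $1,2,\dots,N-1$ make every $m_i<\overline m$. This contradicts minimality, so $\overline m\le0$.

Starting from a minimizing configuration, perform the moves at $N-1,\dots,1$ in that order. They preserve $m_i\le0$, and they make $t_1>0$ because $t_N=1$. Let $M(\theta)$ now be the canonical path from $K$ to $M_1$, which is continuous by Lemma \ref{local}. By (\ref{convex-m}),
\[
h_{M(\theta)}\le u_{\theta t_1}\quad\text{for all }\theta\in[0,1].
\]
Evaluating at $x=0$ shows that $u_t(0)=0$ at an interior time, and hence at all times. By Proposition \ref{canonical}, $K$ and $L$ are linked, and their canonical path satisfies
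\[
M(t/t_1)\subseteq K_t\subseteq(1-t)K+tL\quad\text{for }0\le t\le t_1 .
\]
Thus $K_t\to K$ as $t\to0$. Exchanging $K$ and $L$ gives continuity at $t=1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Proposition \ref{upper} and (\ref{collapse}) give
\[
D_j(K,L)\le\V_j(K)+\V_j(L)-2I_j(K,L).
\]
If $D_j(K,L)=\V_j(K)+\V_j(L)$, the reverse inequality holds because $I_j\ge0$.

Otherwise, consider any chain from $K$ to $L$ of cost $\ell'<\V_j(K)+\V_j(L)$. Each of its terms $M$ satisfies (\ref{inherit}), and is therefore linked to $K$ by Proposition \ref{douglas}. By Proposition \ref{lower}, $\ell'\ge d_j(K,L)$. In particular $\V_j(P_j(K,L))>0$, so that
\[
d_j(K,L)=\V_j(K)+\V_j(L)-2I_j(K,L).
\]
Taking the infimum over such chains completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $I_j(K,L)>0$. By Theorem A and Proposition \ref{douglas}, the canonical path is continuous. By Proposition \ref{upper}, its length is at most $d_j(K,L)=D_j(K,L)$. It stays in $\K^n_j$ because $\V_j(K_t)\ge\V_j(P_j(K,L))>0$. The other assertions of (i) are in Proposition \ref{canonical}.

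The path in (ii) has length $\V_j(K)+0+\V_j(L)$. By Theorem A this equals $D_j(K,L)$ when $I_j(K,L)=0$.

By (\ref{basic}) and (\ref{collapse}), the metric quotient of $(\K^n,D_j)$ is $\K^n_j\cup\{*\}$, where $*$ represents all sets of dimension less than $j$ and $D_j(K,*)=\V_j(K)$. It contains $\K^n_j$ densely, and it is geodesic by (i) and (ii). Along a Cauchy sequence $M_m$, the numbers $\V_j(M_m)$ converge. If their limit is zero, then $M_m\to*$. If it is positive, a tail of the sequence lies in one of the compact sets of Lemma \ref{compact}, with $K$ the first term of that tail. The sequence then converges in $\K^n_j$.
\end{proof}

\subsection{Two discs and the catenoid}

\begin{proof}[Proof of Corollary C]
Here $n=3$ and $j=2$, so admissible means subharmonic. Writing $x=(x',x_3)$, the obstacle is
\[
f:=\min\{h_{K_-},h_{K_+}\}=|x'|-d|x_3|.
\]
Let $d=s/\cosh s$ with $0<s<s_0$, and put $a=1/\cosh s$. The catenoid in question has radius $a\cosh(z/a)$ at height $z\in[-d,d]$, and its area is $2\pi(\tanh s+ad)$. Take the minimum of the support functions of its horizontal discs:
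\[
P(x):=\min_{|z|\le d}\big(a\cosh(z/a)|x'|+zx_3\big)\le f(x).
\]
On the sphere write $x_3=\tanh\tau$. Then $P=a(1-\tau\tanh\tau)$ on the band $|\tau|\le s$, and $P=f$ off it. The function $P$ is harmonic on the cone over the band, locally convex outside it, and $C^1$ across its boundary. Hence $P$ is admissible.

Since $s<s_0$, we have $P>0$ on the band. Let $p\le f$ be admissible, and suppose that $\gamma:=\max p/P$ over the band exceeds $1$. Then $p-\gamma P$ is subharmonic on the cone and attains its maximum $0$ inside, while it is negative on the boundary circles of the band. This contradicts the strong maximum principle. Therefore $P=P_2(K_-,K_+)$.

Off the band, $\Delta P=1/|x'|$. Let $\vartheta_0$ be the latitude of its upper edge, so that $\sin\vartheta_0=\tanh s$ and $\cos\vartheta_0=a$. Then
\[
\V_2(P)=\frac14\int_{S^2}P\,\Delta P\,d\omega=\pi\int_{\vartheta_0}^{\pi/2}(\cos\vartheta-d\sin\vartheta)\,d\vartheta=\pi(1-\tanh s-ad).
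\]
As $\V_2(K_\pm)=\pi$, Theorem A gives the first formula. When $s\to s_0$, the last expression tends to $\pi(1-s_0)<0$. Since $f$ decreases as $d$ increases, $I_2(K_-,K_+)=0$ for all $d\ge s_0/\cosh s_0$.
\end{proof}

\section{Application to the maximum rank problem}\label{6}

For $k=1$, the duality of Section \ref{3} tolerates a nonzero right-hand side, because the dual inequality still defines a convex cone.

\begin{proof}[Proof of Theorem E]
Put $u:=\varphi+\frac12|x|^2$ on $\R^n\times[0,1]$, and $v:=u^*$. Then $v-\frac12|y|^2$ is continuous and periodic in $y$. The equation reads $Q(\Hess u)=0$, where for $\tr A>0$
\[
Q(A,b,c):=c-\frac{|b|^2+\epsilon}{\tr A}=\min_{\xi\in\R^n}\big(c+2\langle b,\xi\rangle+|\xi|^2\tr A\big)-\frac\epsilon{\tr A}.
\]
The second expression shows that $Q$ is nondecreasing in the matrix order.

The function $H(B):=1/\tr(B^{-1})$, extended by $0$ to singular matrices, is continuous, nondecreasing, $1$-homogeneous and concave on $\{B\ge0\}$. Hence
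\[
\mathcal E:=\{(B,\beta,\gamma):B\ge0,\ (B,\beta,\gamma+\epsilon H(B))\in\F_{n-1}\}
\]
is a closed convex cone containing the positive semidefinite matrices. If $\nabla^2\psi>0$ and $\phi$ is the local Legendre transform of $\psi$, then (\ref{Gk}) and Lemma \ref{dual} give
\begin{equation}\label{dual-eps}
\Hess\psi\in\mathcal E\iff Q(\Hess\phi)\le0 .
\end{equation}

\emph{The function $v$ is an $\mathcal E$-subsolution.} Let $\psi$ touch $v$ from above at an interior point $(y_0,t_0)$. As $v$ is convex in $y$ and $\mathcal E$ is closed, we may add $\eta|y-y_0|^2$ and assume $\nabla^2\psi>0$. Let $x_0$ attain the supremum defining $v(y_0,t_0)$. For all $x$, and all $(y,t)$ near $(y_0,t_0)$,
\[
\psi(y,t)\ge\langle x,y\rangle-u(x,t),
\]
with equality at $(x_0,y_0,t_0)$. Thus $x_0=\nabla\psi(y_0,t_0)$, and the local transform $\phi$ touches $u$ from below at $(x_0,t_0)$. So $Q(\Hess\phi)\le Q(\Hess u)=0$ there, and (\ref{dual-eps}) applies.

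\emph{Comparison.} Let $w$ be an $\mathcal E$-subsolution that is continuous on $\R^n\times[0,1]$, with $w-\frac12|y|^2$ periodic and $w\le v$ for $t\in\{0,1\}$. We claim that $u\le w^*$. For $t\in[\eta,1-\eta]$ put
\[
w^\eta:=(1-\eta)\,w*\rho_\eta+\eta\big(\tfrac12|y|^2+t^2\big),\qquad z^\eta:=(w^\eta)^* .
\]
Then $z^\eta$ is smooth and $u-z^\eta$ is periodic. By (\ref{dual-eps}) and the term $\eta t^2$, we have $Q(\Hess z^\eta)<0$. An interior maximum of $u-z^\eta$ would give $0=Q(\Hess u)\le Q(\Hess z^\eta)$, so the maximum occurs at $t=\eta$ or $t=1-\eta$. Now $z^\eta\to w^*$ uniformly. For $t\in\{0,1\}$ we have $w^*\ge v^*=u$, since $u$ is convex there. The claim follows.

Taking $w=v$ gives $u\le u^{**}$, so $u$ is convex in $x$ at all times. Next, for $e\in\R^n$, take
\[
w(y,t)=\tfrac12\big(v(y+e,t)+v(y-e,t)\big)-\frac{|e|^2}{2\lambda}.
\]
This is an $\mathcal E$-subsolution because $\mathcal E$ is convex. For $t\in\{0,1\}$ we have $\nabla^2v\le\lambda^{-1}I$, and so $w\le v$. The claim gives $w\le w^{**}\le u^*=v$ at all times. Thus $\frac1{2\lambda}|y|^2-v_t$ is convex for every $t$. By Legendre duality, $u_t-\frac\lambda2|x|^2$ is convex, which is the desired estimate.
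\end{proof}

\end{document}
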